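\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{problem}{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb CP}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\Fut}{\mathfrak F}
\newcommand{\Lim}{\mathfrak G}
\newcommand{\tor}{\mathfrak t}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Bott manifolds and the extremal K\"ahler cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every Bott manifold has an extremal K\"ahler metric in some K\"ahler class, and in complex dimension at most two it has one in every class. We show that the second statement fails in each dimension from three on. This settles a question arising from the work of Boyer, Calderbank and T{\o}nnesen-Friedman. More generally, if a line bundle $\cL$ over a toric manifold $B$ has large degree on an exceptional curve, then $P(\cO\oplus\cL)$ has an open set of K\"ahler classes without extremal metrics. When $B$ is a surface and the curve has self-intersection $-q$, degree $5q+7$ is enough, whereas degree $q$ is not. It follows that products of projective spaces are the only toric bases over which all the bundles $P(\cO\oplus\cL)$ have extremal metrics in all classes. For a Bott manifold $B$, we prove that all high powers of $\cL$ lead to non-existence, unless $\cL$ comes from a direct factor $(\CP^1)^r$ of $B$.
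\end{abstract}

\maketitle

\section{Introduction}

\subsection{The extremal K\"ahler cone}
A K\"ahler metric on a compact complex manifold $M$ is \emph{extremal}, in the sense of Calabi~\cite{Ca1}, if its scalar curvature is a Killing potential. The classes containing such a metric form the \emph{extremal cone} of $M$. It is an open subcone of the K\"ahler cone~\cite{LS}.

\begin{defn}
The extremal cone of $M$ is \emph{full} if it equals the K\"ahler cone. We call $M$ \emph{obstructed} if there is a non-empty open set of K\"ahler classes on $M$, none of which contains an extremal metric.
\end{defn}

We are concerned with the bundles $P(\cO\oplus\cL)\to B$, where $\cL$ is a holomorphic line bundle over a toric manifold $B$. Toric manifolds are always taken to be smooth and projective. Starting from a point and repeating this construction $n$ times, one obtains the \emph{Bott manifolds} of dimension $n$. Those of dimension two are the Hirzebruch surfaces $\mathbb F_q$, whose extremal cones are full by Calabi's original construction. Boyer, Calderbank and T{\o}nnesen-Friedman~\cite{BCT} proved that the extremal cone of a Bott manifold is never empty, and raised the problem of describing it. To our knowledge, no Bott manifold with a K\"ahler class outside this cone has been found, so that the first question is the following.

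\begin{problem}\label{p:bott}
Is the extremal cone of every Bott manifold full?
\end{problem}

\subsection{Motivation and examples}
The known existence results point towards a positive answer. By the work of Hwang~\cite{Hw} and Guan~\cite{Gu} (see also \cite{ACGT3}), the extremal cone of $P(\cO\oplus\cL)$ is full whenever $B$ is a product of projective spaces, however large the degrees of $\cL$ are. Legendre~\cite{Le} obtained the same conclusion for all $\CP^2$-bundles over $\CP^1$. Sufficient conditions for other toric fibrations are given in~\cite{DJ}.

On projective bundles, the standard source of non-existence is negative curvature of the base, as for ruled surfaces of genus at least two~\cite{TF,Sz,ACGT3}. In a similar vein, Panov and Ross~\cite{PR} used slope stability~\cite{RT} to show that an exceptional divisor of arithmetic genus at least two destabilizes a surface, in classes which give it small area. Unstable toric manifolds are also known. They include Donaldson's surfaces~\cite{Do} (see also \cite{WZ}) and the Fano manifolds of Hwang, Sato and Yotsutani~\cite{HSY}.

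We borrow from \cite{PR} the idea of shrinking an exceptional curve. Our curves are rational, and the instability has a different cause. When the fibres of $P(\cO\oplus\cL)$ shrink at the same rate as the curve, a large degree of $\cL$ forces a certain function of the fibre momentum to satisfy the trapezoid inequality for convex functions. This function can be made strictly concave.

\subsection{Outline of the main results}
Section~\ref{s:futaki} recalls the toric Donaldson--Futaki invariant, and computes its limit on $P(\cO\oplus\cL^N)$ as $N\to\infty$.

In Section~\ref{s:toric} we prove that $P(\cO\oplus\cL)$ is obstructed as soon as $|\cL\cdot C|$ is large for some exceptional curve $C\subset B$ (Theorem~\ref{t:main}). The bound depends only on the normal bundle of $C$, and is $5q+7$ for a curve of self-intersection $-q$ on a surface. In particular, the Bott threefold
\begin{equation}\label{Mpq}
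M_{p,q}=P(\cO\oplus\cO(p))\times_{\CP^1}P(\cO\oplus\cO(q))
\end{equation}
is obstructed for $q\ge1$ and $p\ge 5q+7$, so the answer to Problem~\ref{p:bott} is negative (Corollary~\ref{c:bott}). We also obtain a converse to the Hwang--Guan theorem for toric bases (Corollary~\ref{c:converse}), and show that over a toric surface with $b_2\ge3$ only finitely many of these bundles have a full extremal cone (Corollary~\ref{c:finite}).

Section~\ref{s:bott} treats an arbitrary line bundle over a Bott manifold, including those of degree zero on all exceptional curves. Theorem~\ref{t:bott} states that $P(\cO\oplus\cL^N)$ is obstructed for all large $N$, except possibly when $B=(\CP^1)^r\times B'$ and $\cL$ is pulled back from the first factor.

Finally, in Section~\ref{s:further} we check that the extremal cone of $M_{q,q}$ is full (Proposition~\ref{p:full}). Thus the linear growth of the bound $5q+7$ is of the right order.

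\section{The Donaldson--Futaki invariant}\label{s:futaki}

\subsection{Toric manifolds}
Let $M$ be a toric manifold, and let $\tor$ be the Lie algebra of its compact torus. We suppress all factors $2\pi$. A K\"ahler class on $M$ corresponds to a Delzant polytope $\Delta=\{L_j\ge0\}\subset\tor^*$, where the \emph{labels} $L_j$ are affine functions with primitive integral differentials. Choose a Lebesgue measure $d\mu$ on $\tor^*$, and define $d\sigma$ on the facet $L_j=0$ by $dL_j\wedge d\sigma=-d\mu$. Following \cite{Do}, set
\[
\Fut_\Delta(f)=\int_{\partial\Delta}f\,d\sigma-\int_\Delta Af\,d\mu ,
\]
where $A$ is the unique affine function for which $\Fut_\Delta$ vanishes on affine functions. Another choice of $d\mu$ multiplies $\Fut_\Delta$ by a positive constant.

Call a smooth $S^2\tor^*$-valued function $H$ on $\Delta$ \emph{admissible} if
\[
H(dL_j,\cdot)=0,\qquad d\big(H(dL_j,dL_j)\big)=2\,dL_j
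\]
along each facet $L_j=0$, and if on the interior of each face (including $\Delta$) it is positive definite on the quotient of $\tor$ by the span of the normals to that face. Admissible functions describe toric almost K\"ahler metrics, and every toric K\"ahler metric gives one~\cite{ACGT2}. They satisfy Donaldson's formula~\cite{Do}
\begin{equation}\label{parts}
\int_\Delta\sum_{i,j}H_{ij}f_{,ij}\,d\mu=2\int_{\partial\Delta}f\,d\sigma+\int_\Delta\Big(\sum_{i,j}H_{ij,ij}\Big)f\,d\mu .
\end{equation}
We need the following known facts. Part (ii) is used only in Section~\ref{s:further}.

\begin{prop}\label{p:known}
\textup{(i)} If $\Fut_\Delta(f)<0$ for some convex function $f$ on $\tor^*$, then $M$ is obstructed.

\textup{(ii)} If there is an admissible $H$ for which $\sum H_{ij,ij}$ is affine, then the class of $\Delta$ contains an extremal K\"ahler metric.
\end{prop}

\begin{proof}
(i) By Calabi's theorem~\cite{Ca2}, an extremal metric becomes torus invariant after an automorphism in the identity component. Its scalar curvature is then an affine function, and equals $-\sum H_{ij,ij}$ by~\cite{Ab}. Formula \eqref{parts} identifies this function with $2A$, and gives $\Fut_\Delta(f)\ge0$ for smooth convex $f$. By approximation the same holds for all convex $f$. On the other hand, for fixed $f$ the inequality $\Fut_\Delta(f)<0$ is an open condition on the class.

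(ii) This is the main result of \cite{Le}, which rests on the work of Chen--Cheng~\cite{CC} and He~\cite{He}.
\end{proof}

\subsection{Projective line bundles}
Let $B$ be a toric manifold of dimension $n$, with invariant prime divisors $D_1,\dots,D_d$ and corresponding primitive vectors $u_1,\dots,u_d$; see \cite{CLS} for the toric facts used below. Write $\alpha=\sum\lambda_i[D_i]\in H^2(B,\R)$ and $\cL=\cO(\sum e_iD_i)$. If $\alpha+\tau c_1(\cL)$ is K\"ahler for all $\tau\in[\tau_-,\tau_+]$, then
\begin{equation}\label{polytope}
\Delta=\big\{(x,\tau):\ L_i:=\av{u_i,x}+\lambda_i+\tau e_i\ge0,\ \ \tau_-\le\tau\le\tau_+\big\}
\end{equation}
is the polytope of a K\"ahler class on $P(\cO\oplus\cL)$. Its labels are the $L_i$, together with $\tau-\tau_-$ and $\tau_+-\tau$.

Suppose that $\tau_\pm=\pm\varepsilon$, and let $\Pi$ be this polytope in the coordinates $x$ and $t=\tau/\varepsilon$. Define
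\begin{equation}\label{limit}
\Lim_\Pi(f)=\int_{\Pi\cap\{t=\pm1\}}f\,dx-\int_\Pi Af\,dx\,dt,
\end{equation}
where the first integral is taken over both facets, and the affine function $A$ is again chosen so that $\Lim_\Pi$ vanishes on affine functions.

\begin{lemma}\label{l:powers}
If $\Lim_\Pi(f)<0$ for some convex $f$, then $P(\cO\oplus\cL^N)$ is obstructed for all large $N$.
\end{lemma}

\begin{proof}
Let $\Delta_N$ be the polytope \eqref{polytope} for $\cL^N$, with $\tau_\pm=\pm\varepsilon/N$. The substitution $t=N\tau/\varepsilon$ identifies it with $\Pi$. Take $d\mu=dx\,dt$. Then $d\sigma=(N/\varepsilon)dx$ on the facets $t=\pm1$, while on the other facets $d\sigma$ does not depend on $N$. Since $A$ depends linearly on $d\sigma$, we get $(\varepsilon/N)\Fut_{\Delta_N}(f)=\Lim_\Pi(f)+O(1/N)$. Now apply Proposition~\ref{p:known}(i).
\end{proof}

\section{Bundles over toric manifolds}\label{s:toric}

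\subsection{Exceptional curves}
The cone of curves of $B$ is generated by the finitely many invariant curves, and is dual to the nef cone.

\begin{defn}
An invariant curve $C\subset B$ is \emph{exceptional} if there is a nef and big class $\alpha_0$ whose zero set in the cone of curves is exactly the ray spanned by $C$.
\end{defn}

This forces $n\ge2$. On a surface, every invariant curve with $C^2=-q<0$ is exceptional: take $\alpha_0=\alpha+q^{-1}(\alpha\cdot C)[C]$ with $\alpha$ K\"ahler.

\begin{thm}\label{t:main}
Let $C$ be an exceptional curve in a toric manifold $B$ of dimension $n$, with normal bundle $\bigoplus_{i=1}^{n-1}\cO(-q_i)$. There is a number $N_0$, depending only on $n$ and the $q_i$, such that $P(\cO\oplus\cL)$ is obstructed for every line bundle $\cL$ on $B$ with $|\cL\cdot C|\ge N_0$. If $n=2$ and $C^2=-q<0$, one can take $N_0=5q+7$.
\end{thm}

\begin{proof}
Replacing $\cL$ by its dual does not change $P(\cO\oplus\cL)$, so we may assume that $p=\cL\cdot C>0$. For small $\tau>0$ the class $\alpha_0+\tau c_1(\cL)$ is positive on every invariant curve, hence K\"ahler. Fix $\beta\in(0,1)$. For small $\delta>0$, let $\Delta_\delta$ be the polytope \eqref{polytope} with $\alpha=\alpha_0$ and $\tau_\pm=\delta(1\pm\beta)/p$. Put
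\[
\tau=\delta(1+\beta t)/p,\qquad \varepsilon=\delta\beta/p,\qquad d\mu=dx\,d\tau=\varepsilon\,dx\,dt,
\]
where $dx$ is normalized by the lattice.

\smallskip\noindent
\textbf{Step 1: the function $A$.} In the coordinates $(x,t)$, the polytope $\Delta_\delta$ converges to $P\times[-1,1]$ as $\delta\to0$. Here $P$ is the polytope of $\alpha_0$, which has non-empty interior because $\alpha_0$ is big. The measure $d\sigma$ equals $dx$ on the facets $t=\pm1$, and has total mass $O(\delta)$ on the others. Hence, for each affine function $\varphi(x,t)$,
\[
\int_{\Delta_\delta}\varepsilon A\,\varphi\,dx\,dt=\int_{\partial\Delta_\delta}\varphi\,d\sigma\ \longrightarrow\ \int_{P\times\{\pm1\}}\varphi\,dx=\int_{P\times[-1,1]}\varphi\,dx\,dt .
\]
The $L^2$ products of affine functions converge to a non-degenerate limit. Therefore
\begin{equation}\label{Alimit}
\sup_{\Delta_\delta}|\varepsilon A-1|\longrightarrow0 .
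\end{equation}

\smallskip\noindent
\textbf{Step 2: the polytope near the curve.} Number the divisors so that $C=D_1\cap\dots\cap D_{n-1}$, and so that $D_n$ and $D_{n+1}$ meet $C$ in its two fixed points. Then $u_n+u_{n+1}=\sum_{i<n}q_iu_i$, and
\begin{equation}\label{wall}
L_n+L_{n+1}-\sum_{i<n}q_iL_i=\big(\alpha_0+\tau c_1(\cL)\big)\cdot C=\delta(1+\beta t).
\end{equation}
Let $v$ be the point of $(x,\tau)$-space where $L_1=\dots=L_n=\tau=0$. We claim that $L_j(v)>0$ for $j>n+1$. To see this, for a class $\alpha=\sum\lambda_i[D_i]$ let $\gamma_j(\alpha)$ be the value of $\av{u_j,x}+\lambda_j$ at the common zero of the functions $\av{u_i,x}+\lambda_i$, $i\le n$. This defines a linear form on $H^2(B,\R)$. It is non-negative on K\"ahler classes, since for these the common zero is a vertex of the polytope. So $\gamma_j$ lies in the cone of curves. It is not a multiple of $C$, because $\gamma_j([D_j])=1$ and $D_j\cdot C=0$. Thus $L_j(v)=\gamma_j(\alpha_0)>0$, as claimed.

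The functions $L_1,\dots,L_n,\tau$ are integral affine coordinates. Write $L_i=\delta y_i$ for $i<n$, and $L_n=\delta z$. By \eqref{wall} and the claim, on any bounded set of values of $(y,z)$ and for small $\delta$, the polytope $\Delta_\delta$ is given by
\begin{equation}\label{local}
|t|\le1,\qquad y_i\ge0,\qquad 0\le z\le 1+\beta t+\sum_{i<n}q_iy_i .
\end{equation}

\smallskip\noindent
\textbf{Step 3: the test function.} Let $r(t)$ be an affine function such that
\begin{equation}\label{rcond}
r(t)>0,\qquad 1+\beta t+q_i\,r(t)>0\qquad(|t|\le1,\ i<n),
\end{equation}
and consider the convex function
\[
f=\max\Big\{0,\ r(t)-\sum_{i<n}y_i\Big\}.
\]
Its support in the region \eqref{local} is bounded, and by \eqref{rcond} the upper bound for $z$ is positive wherever $y_i\ge0$ and $\sum y_i\le r(t)$. Put $Q=\sum q_i$. At a fixed value of $t$, the integral of $f$ over the slice of \eqref{local} is
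\[
V(t)=(1+\beta t)\frac{r^n}{n!}+Q\frac{r^{n+1}}{(n+1)!}.
\]
Its integral over the boundary of the slice, with the measure defined by the labels, is
\[
W(t)=(n-1)(1+\beta t)\frac{r^{n-1}}{(n-1)!}+\big((n-2)Q+2\big)\frac{r^n}{n!}.
\]
Indeed, the facet $y_i=0$ contributes $(1+\beta t)r^{n-1}/(n-1)!+(Q-q_i)r^n/n!$, and each of the two facets bounding $z$ contributes $r^n/n!$. Returning to the original scale, we find
\[
\Fut_{\Delta_\delta}(f)=\delta^n\big(V(1)+V(-1)\big)+\delta^{n-1}\varepsilon\int_{-1}^1W\,dt-\delta^n\int\varepsilon A\,f\,dy\,dz\,dt .
\]
By \eqref{Alimit},
\begin{equation}\label{key}
\lim_{\delta\to0}\delta^{-n}\Fut_{\Delta_\delta}(f)=E+\frac{\beta}{p}\int_{-1}^1W\,dt,\qquad
E:=V(1)+V(-1)-\int_{-1}^1V\,dt .
\end{equation}
In view of Proposition~\ref{p:known}(i), it remains to make this limit negative.

\smallskip\noindent
\textbf{Step 4: the choice of $r$.} Take $\beta=1/2$ and $r=s(1-\beta t/n)$ with $s>0$. Then $n!\,s^{-n}V$ converges uniformly, as $s\to0$, to $G=(1+\beta t)(1-\beta t/n)^n$. We have
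\[
G''=-\frac{n+1}{n}\,\beta^2(1-\beta t)\Big(1-\frac{\beta t}{n}\Big)^{n-2}<0\qquad\text{on }[-1,1],
\]
so $G(1)+G(-1)<\int_{-1}^1G\,dt$. We can thus fix $s$, depending only on $n$ and the $q_i$, so that \eqref{rcond} holds and $E<0$. The limit \eqref{key} is then negative for all $p>\beta|E|^{-1}\int_{-1}^1W\,dt$. This proves the first assertion.

If $n=2$ and $q_1=q>0$, take instead $r=(1-t/2)/q$. It satisfies \eqref{rcond} for every $\beta\in(0,1)$. At $\beta=1$ we have
\begin{align*}
q^2V&=\tfrac12(1+t)(1-\tfrac t2)^2+\tfrac16(1-\tfrac t2)^3,\\
q^2W&=q(1+t)(1-\tfrac t2)+(1-\tfrac t2)^2 .
\end{align*}
The first expression is a cubic whose coefficient of $t^2$ is $-1/4$, so $q^2E=-1/3$. The second has integral $(10q+13)/6$. Hence the right-hand side of \eqref{key} tends, as $\beta\to1$, to
\[
\frac{10q+13-2p}{6pq^2}.
\]
This is negative for $p\ge5q+7$, and it suffices to fix $\beta$ close to $1$.
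\end{proof}

\subsection{Consequences}
We first answer Problem~\ref{p:bott}.

\begin{cor}\label{c:bott}
The Bott threefold $M_{p,q}$ is obstructed for $q\ge1$ and $p\ge5q+7$. There are obstructed Bott manifolds in every dimension at least three.
\end{cor}

\begin{proof}
We have $M_{p,q}=P(\cO\oplus\cL)$, where $\cL$ is the pull-back of $\cO(p)$ to $\mathbb F_q$. Its degree on the negative section $C$ is $p$, so Theorem~\ref{t:main} applies. In higher dimensions, use the exceptional curve $C\times\{\mathrm{pt}\}$ in $\mathbb F_q\times(\CP^1)^k$.
\end{proof}

\begin{rem}
No toric threefold with $b_2\le2$ is obstructed. Such a threefold is $\CP^3$, a $\CP^1$-bundle over $\CP^2$, or a $\CP^2$-bundle over $\CP^1$, and its extremal cone is full by \cite{Ca1,Le}. So $M_{12,1}$ has the least possible second Betti number among obstructed toric threefolds.
\end{rem}

\begin{cor}\label{c:converse}
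For a toric manifold $B$ the following are equivalent.
\begin{enumerate}
\item[(i)] $B$ is a product of projective spaces.
\item[(ii)] The extremal cone of $P(\cO\oplus\cL)$ is full for every line bundle $\cL$ on $B$.
\item[(iii)] For some ample $\cL$, the extremal cone of $P(\cO\oplus\cL^N)$ is full for infinitely many $N$.
\end{enumerate}
\end{cor}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is the Hwang--Guan theorem, and (ii)$\Rightarrow$(iii) is clear. Suppose that (i) fails. By Fujino and Sato~\cite[\S5]{FS}, products of projective spaces are the only toric manifolds whose nef and pseudo-effective cones coincide. Join a K\"ahler class by a segment to a pseudo-effective class which is not nef. The segment leaves the nef cone at a big class. Since bigness is an open condition, some big class $\alpha_0$ lies in the relative interior of a facet of the nef cone. That facet is dual to a ray spanned by an invariant curve $C$, which is therefore exceptional. For ample $\cL$ we have $\cL^N\cdot C\to\infty$, so (iii) fails by Theorem~\ref{t:main}.
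\end{proof}

\begin{cor}\label{c:finite}
Let $B$ be a toric surface with $b_2(B)\ge3$. Then $P(\cO\oplus\cL)$ is obstructed for all but finitely many line bundles $\cL$ on $B$.
\end{cor}

\begin{proof}
If an extremal ray of the cone of curves is spanned by an invariant curve $C$ with $C^2\ge0$, then $B$ is $\CP^2$ or a Hirzebruch surface. So the invariant curves with $C^2<0$ span $H_2(B,\R)$. The inequalities $|\cL\cdot C|<7-5C^2$, taken over these curves, have finitely many solutions in $\mathrm{Pic}(B)=H^2(B,\mathbb Z)$.
\end{proof}

This includes the blow-up of $\CP^2$ at three general points. A positive K\"ahler--Einstein metric on the base therefore does not guarantee a full extremal cone.

\section{Bundles over Bott manifolds}\label{s:bott}

Theorem~\ref{t:main} says nothing when $\cL$ has degree zero on all exceptional curves, as happens for the pull-back of $\cO(1)$ under $\mathbb F_1\to\CP^2$. Over a Bott manifold we can deal with all line bundles.

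\subsection{Polytopes of Bott manifolds}
Apply \eqref{polytope} at each stage of the tower, and centre each coordinate between its pair of facets. The polytopes of an $n$-dimensional Bott manifold $B$ then take the form
\[
P_c=\Big\{x:\ |x_k|\le c_k+\sum_{1\le j<k}a_{kj}x_j,\quad k=1,\dots,n\Big\}.
\]
Here $x_1$ is the momentum of the last fibre, the numbers $a_{kj}$ depend only on the tower, and $c=(c_1,\dots,c_n)$ are linear coordinates on $H^2(B,\R)$. The class $c$ is K\"ahler when each right-hand side is positive on the polytope defined by the preceding inequalities.

Let $(a_{10},\dots,a_{n0})$ be the coordinates of $c_1(\cL)$. The polytopes of $P(\cO\oplus\cL)$ have the same form, with an additional variable $x_0=\tau$ satisfying $|x_0|\le c_0$. In the variables $w_k=x_k/c_k$, with $w_0=t$, the polytope $\Pi$ of Lemma~\ref{l:powers} becomes
\begin{equation}\label{bottpoly}
|t|\le1,\qquad |w_k|\le1+\sum_{0\le j<k}b_{kj}w_j,\qquad b_{kj}=a_{kj}\frac{c_j}{c_k}.
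\end{equation}
This affine change of variables preserves $t$, so it multiplies $\Lim_\Pi$ by a positive constant.

We write $j\to k$ if $a_{kj}\ne0$. This defines an oriented graph on $\{0,\dots,n\}$, all of whose arrows increase the index.

\subsection{A model computation}

\begin{lemma}\label{l:model}
Let $I$ be a finite set. Let $\Pi$ be the polytope
\[
|t|\le1,\qquad |w_i|\le\ell_i:=1+\beta_it\quad(i\in I),\qquad |w|\le1+\beta t+\sum_{i\in I}\gamma_iw_i,
\]
where the $\beta_i\in(-1,1)$ are fixed. Fix $i\in I$ and $\beta_*\in(-1,1)$ with $\beta_*\ne\beta_i$. If $(\beta,\gamma)$ is close enough to $(\beta_*,0)$ and $\gamma_i\ne0$, then $\Lim_\Pi(|w_i|)<0$.
\end{lemma}

\begin{proof}
By the symmetry $w\mapsto-w$, the function $A$ in \eqref{limit} has the form $A_0(t)+\sum_{j\in I}A_jw_j$, with $A_0$ affine. Put $m=1+\beta t$ and $\pi=\prod_{j\in I}\ell_j$. For a function $g(t)$, set
\[
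\Lambda(g)=(\pi g)(1)+(\pi g)(-1)-\int_{-1}^1A_0\pi g\,dt .
\]
Integrate over $w$, and then over the variables $w_j/\ell_j\in[-1,1]$. Omitting the common factor $2^{|I|+1}$, we obtain
\begin{align*}
\Lim_\Pi(w_i)&=\tfrac13\gamma_i\Lambda(\ell_i^2)-\tfrac13A_i\int\pi m\ell_i^2\,dt,\\
\Lim_\Pi(\ell_i)&=\Lambda(m\ell_i)-\tfrac13\sum_{j}A_j\gamma_j\int\pi\ell_i\ell_j^2\,dt,\\
\Lim_\Pi(|w_i|)&=\tfrac12\Lambda(m\ell_i)-\tfrac16\sum_{j\ne i}A_j\gamma_j\int\pi\ell_i\ell_j^2\,dt-\tfrac14A_i\gamma_i\int\pi\ell_i^3\,dt .
\end{align*}
The first two expressions vanish, since $w_i$ and $\ell_i$ are affine. Hence
\[
\Lim_\Pi(|w_i|)=-\frac{A_i\gamma_i}{12}\int\pi\ell_i^3\,dt
=-\frac{\gamma_i^2}{12}\,\frac{\int\pi\ell_i^3\,dt}{\int\pi m\ell_i^2\,dt}\;\Lambda(\ell_i^2).
\]
As $A_0$ depends continuously on $(\beta,\gamma)$, it is enough to show that $\Lambda(\ell_i^2)>0$ at $(\beta_*,0)$.

At that point $\Lambda(m)=\Lambda(mt)=0$. These two equations say that there is a function $\Theta$ with
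\[
\Theta''=-A_0\pi m,\qquad\Theta(\pm1)=0,\qquad\Theta'(\pm1)=\mp(\pi m)(\pm1).
\]
Integrating by parts gives $\Lambda(mg)=\int_{-1}^1\Theta g''\,dt$. The root counting argument of \cite{Hw,Gu} shows that $\Theta>0$ on $(-1,1)$. Indeed, $\Theta$ is positive near both ends. If it had an interior zero, then $\Theta'$ would take successively the signs $+,-,+,-$, and $\Theta''$ would change sign twice. This is impossible, because $A_0$ is affine. Finally,
\[
\Big(\frac{\ell_i^2}{m}\Big)''=\frac{2(\beta_i-\beta_*)^2}{m^3}>0,
\]
and so $\Lambda(\ell_i^2)>0$.
\end{proof}

\subsection{High powers of a line bundle}

\begin{thm}\label{t:bott}
Let $\cL$ be a line bundle over a Bott manifold $B$. At least one of the following holds.
\begin{enumerate}
\item[(i)] $B\cong(\CP^1)^r\times B'$ for some $r\ge0$, and $\cL$ is pulled back from $(\CP^1)^r$.
\item[(ii)] The Bott manifold $P(\cO\oplus\cL^N)$ is obstructed for all large $N$.
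\end{enumerate}
\end{thm}

In case (i), $P(\cO\oplus\cL^N)$ is for every $N$ the product of $B'$ with a manifold whose extremal cone is full, by the Hwang--Guan theorem.

\begin{proof}
Suppose that each vertex $k$ with $0\to k$ meets no other arrow. Then $P_c$ is the product of the corresponding intervals with a polytope in the remaining variables. The lattice splits accordingly, since the normals at a vertex form a basis of it. The coordinates of $c_1(\cL)$ along the remaining variables vanish, so (i) holds.

Assume from now on that this is not the case. Let $\mathcal D$ be the set of vertices reached from $0$ by an oriented path of positive length. We choose a vertex $k$ and a non-empty set of vertices $I$ as follows.

\smallskip\noindent
\textbf{Case 1.} \emph{Some arrow starts in $\mathcal D$.} Let $k$ be the least endpoint of such an arrow, and let $I=\{i\in\mathcal D: i\to k\}$. A vertex of $\mathcal D$ smaller than $k$ receives no arrow from $\mathcal D$. In particular, $0\to i$ for all $i\in I$, and there are no arrows within $I$.

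\smallskip\noindent
\textbf{Case 2.} \emph{No arrow starts in $\mathcal D$.} Then some $k$ with $0\to k$ also receives an arrow from a vertex $i\ge1$, and $i\notin\mathcal D$. For this $k$, take the largest such $i$, and put $I=\{i\}$.

\smallskip
In both cases, every oriented path with both ends in $S=\{0\}\cup I\cup\{k\}$ stays in $S$. In Case~1, an inner vertex of such a path lies in $\mathcal D$, so the next vertex must be $k$, and the inner vertex is in $I$. In Case~2, paths starting at $0$ have length one, and a longer path from $i$ to $k$ would contradict the choice of $i$.

Keep in \eqref{bottpoly} only the variables and inequalities indexed by $S$. The result is a polytope $\Pi_S$ as in Lemma~\ref{l:model}, with
\[
\beta_i=a_{i0}c_0/c_i,\qquad\beta=a_{k0}c_0/c_k,\qquad\gamma_i=a_{ki}c_i/c_k\ne0 .
\]
In Case~1, fix $c_0$ and the $c_i$ so that $0<|\beta_i|<1$, and take $c_k$ large. The lemma applies with $\beta_*=0$. In Case~2 we have $\beta_i=0$. Fix $c_0$ and $c_k$ so that $0<|\beta|<1$, and take $c_i$ small. The lemma applies with $\beta_*=\beta$. Either way we have fixed positive numbers $c_v$, $v\in S$, such that $\Lim_{\Pi_S}(|w_i|)<0$ for some $i\in I$, and such that the right-hand sides defining $\Pi_S$ are positive on it.

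It remains to choose the other $c_v$. Let $S^-$ be the set of vertices outside $S$ from which an oriented path leads to $S$, and let $S^+$ be the complement of $S\cup S^-$. No arrow goes from $S$ to $S^-$, by the property of $S$ just proved. No arrow goes from $S^+$ to $S\cup S^-$, by definition. For $\eta>0$, put
\[
c_v=\eta^{\,n+1-v}\quad(v\in S^-),\qquad c_v=\eta^{-v}\quad(v\in S^+).
\]
As $\eta\to0$, the coefficient in \eqref{bottpoly} of each arrow with an end outside $S$ tends to zero. So the classes are K\"ahler for small $\eta$, and $\Pi$ converges to the product of $\Pi_S$ with a cube. On this product the function $A$ is that of $\Pi_S$, and $\Lim(|w_i|)$ is a positive multiple of $\Lim_{\Pi_S}(|w_i|)$. By continuity, $\Lim_\Pi(|w_i|)<0$ for small $\eta$. Lemma~\ref{l:powers} gives (ii).
\end{proof}

\section{Further observations}\label{s:further}

The next result shows that the bound $5q+7$ in Theorem~\ref{t:main} cannot be lowered to $q$, and that high powers are needed in Theorem~\ref{t:bott}. It uses polynomial almost K\"ahler solutions of the kind introduced in \cite{ACGT4} and considered on Bott threefolds in \cite{BCT}. The point to be verified is their positivity in every class.

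\begin{prop}\label{p:full}
For every $q\ge1$, the extremal cone of $M_{q,q}$ is full.
\end{prop}

\begin{proof}
Up to scale, a K\"ahler class on $M_{q,q}$ is given by the polytope
\[
|x|\le1,\quad|y|\le1,\quad|z|\le\ell:=1+bx+cy\qquad(b,c>0,\ b+c<1),
\]
with labels $\frac bq(1\pm x)$, $\frac cq(1\pm y)$ and $\frac12(\ell\pm z)$. Write $\hat f(x,y,w)=f(x,y,w\ell)$. Let $\av{\cdot}$ denote the mean over the cube $[-1,1]^3$, let $\av{\cdot}_x$ denote the mean over its two faces $x=\pm1$, and similarly for $y$ and $w$. With $d\mu=\frac18dx\,dy\,dz$ we have
\[
\Fut_\Delta(f)=\frac qb\av{\ell\hat f}_x+\frac qc\av{\ell\hat f}_y+2\av{\hat f}_w-\av{A\ell\hat f}.
\]
By symmetry, $A=A_0+A_1x+A_2y$. Taking $f=1,x,y$ gives
\[
A_1=2q+bD,\qquad A_2=2q+cD,\qquad D=\frac{2\big(q(b+c)-3\big)}{3-b^2-c^2}.
\]
Note that $-3<D<q$. Put $\xi=1-x^2$ and $\eta=1-y^2$, and define
\begin{gather*}
G_1=\frac qb\,\ell-\frac{bA_1}{6}\xi,\qquad G_2=\frac qc\,\ell-\frac{cA_2}{6}\eta,\qquad\kappa=\frac{cA_1+bA_2}{4},\\
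K=\frac12\begin{pmatrix}\xi G_1&-\kappa\xi\eta\\-\kappa\xi\eta&\eta G_2\end{pmatrix}.
\end{gather*}
For a smooth function $g(x,y)$, integration by parts gives
\[
\Big\langle\sum K_{ij}g_{,ij}\Big\rangle=\frac qb\av{\ell g}_x+\frac qc\av{\ell g}_y+\Big\langle g\sum K_{ij,ij}\Big\rangle .
\]
The polynomials $\sum K_{ij,ij}$ and $2-A\ell$ have degree at most two and the same quadratic part. By the last identity and the definition of $A$, their difference is orthogonal to all affine functions. Hence they are equal.

We now check positivity. On the square, $\ell>b(1-|x|)+c(1-|y|)\ge\frac12(b\xi+c\eta)$. Since $D<q$,
\[
\frac q2-\frac{bA_1}{6}>\frac q6(1-b)(3+b)>\frac{qc}{2},
\]
and likewise with the two variables exchanged. Thus
\[
G_1>\frac q2\Big(c\xi+\frac cb\eta\Big),\qquad G_2>\frac q2\Big(b\eta+\frac bc\xi\Big).
\]
By the Cauchy--Schwarz inequality, $G_1G_2>\frac{q^2}{4}(1+\sqrt{bc})^2\xi\eta$. On the other hand, $2\kappa=q(b+c)+bcD$ lies between $-3/4$ and $q(1+bc)$. So $G_1>0$, $G_2>0$ and $G_1G_2>\kappa^2\xi\eta$ on the closed square.

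Let $X_1=\partial_x+(bz/\ell)\partial_z$ and $X_2=\partial_y+(cz/\ell)\partial_z$, and set
\[
H=\frac2\ell\Big(\sum K_{ij}\,X_i\otimes X_j+(\ell^2-z^2)\,\partial_z\otimes\partial_z\Big).
\]
The fields $X_i$ are tangent to the facets $z=\pm\ell$, and the boundary conditions can be read off from the formula. By the inequalities above, $H$ is admissible. The level sets of $w$ are planes, so $\mathrm{Hess}f(X_i,X_j)=\hat f_{,ij}$. It follows that
\[
\frac12\int_\Delta\sum H_{ij}f_{,ij}\,d\mu=\Big\langle\sum K_{ij}\hat f_{,ij}\Big\rangle+\av{(1-w^2)\hat f_{,ww}}=\Fut_\Delta(f),
\]
where we used $\av{(1-w^2)\hat f_{,ww}}=2\av{\hat f}_w-2\av{\hat f}$. Comparing with \eqref{parts}, we get $-\sum H_{ij,ij}=2A$. Proposition~\ref{p:known}(ii) completes the proof.
\end{proof}

\begin{rem}
We do not know whether the extremal cone of $M_{p,q}$ is full for $q<p<5q+7$, and we have not determined the extremal cones of the obstructed examples.
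\end{rem}

\end{document}
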